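# Finite-Size Scaling at the Capacity of Support Vector Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

The replica theory of ε-insensitive support vector regression (ε-SVR) predicts a phase transition, with a double-descent peak, when the number of samples $P$ reaches a critical multiple of the dimension $N$. We determine what a finite training set does at this transition. For Gaussian representations, we prove the replica learning curve with an error of order at most $P^{-1/4}$, uniformly in the covariance, the dimension, the load and the ridge, including zero ridge. Near a critical point we identify the leading correction: the training set follows the replica curve at a tube size shifted by one Gaussian variable of explicit variance. For well-conditioned covariances this gives a complete scaling law. In a window of width $N^{-1/2}$ in the load and $N^{-3/4}$ in the ridge, the generalization error falls below its peak value by $N^{-1/4}$ times a root of an explicit random cubic. The limit is not Gaussian, and it shows that the exponent $1/4$ is optimal.

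## I. Introduction

Continuous variables are decoded from finitely many neurons and finitely many trials. A theory that relates representational geometry to decoding precision should therefore say how far one experiment can deviate from the thermodynamic limit. This matters most at a phase transition, where small changes in the data have large effects.

In ε-SVR [2], errors smaller than a tube size $\varepsilon$ carry no penalty. Canatar and Chung [1] computed its average training and generalization errors by the replica method, for Gaussian representations with arbitrary covariance. Without a ridge, they found that the training error vanishes up to a critical value $\alpha_c>1$ of the load $\alpha=P/N$, where the generalization error peaks. They proposed $\alpha_c$ as a measure of linear decodability. Their calculation does not describe fluctuations, and the proofs of such formulas that we know do not reach the transition.

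Here we prove their learning curve through the transition and compute the law of the deviations from it.

Section II reviews earlier work.

Section III gives a finite-size error bound that holds for every covariance and every ridge. It then shows that, near criticality, the effect of the training set reduces to a Gaussian shift of the tube size.

Section IV derives a cubic equation of state at capacity, the joint limit law of the training and generalization errors in the critical window, and a central limit theorem for the capacity.

All proofs are in the appendices.

## II. Background

Two lines of research bear on this problem.

The first computes limiting learning curves. Loureiro et al. [3] proved replica formulas for convex losses with a fixed positive ridge, bounded spectra and proportional $P$ and $N$. Sifaou, Kammoun and Alouini [4] treated SVR with isotropic features. They found $\alpha_c$ and the limiting ridgeless error for $\alpha<\alpha_c$. They also noted that this error stays finite as $\alpha\uparrow\alpha_c$, and they observed a cusp numerically. Slatton, Chou and Chung [5] extended the mean-field capacity to manifolds. For the square loss, non-asymptotic results that include zero ridge are available [6,7].

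The second line treats thresholds as critical points. Li and Goldenfeld [8] gave a scaling theory for the divergent peak of least squares. Kim [9] tied double descent for convex losses to a vanishing replicon eigenvalue. In simulations he found deviations from the replica curve near the peaks, where the threshold varies between data sets. Gaussian windows for the *probability* of feasibility are known for conic problems [10,11], and sample-dependent critical points are a standard idea in disordered systems [12]. We know of no earlier limit law for the SVR errors inside the critical window.

Our main tool is Gordon's inequality [13], whose use for convex problems was developed in [14–16]. We also let the tube size be an optimization variable, as in ν-SVR [17].

## III. Theoretical Framework

Let the representation $\psi\in\mathbb R^N$ and the label $\bar y$ be centered and jointly Gaussian, as in [1]. Then $\bar y$ is $w_*\cdot\psi$ plus independent noise of variance $\sigma^2$, the irreducible error. Let $\rho_1,\dots,\rho_N>0$ be the eigenvalues of the covariance of $\psi$. In its eigenbasis put $\theta_j=\sqrt{\rho_j}\,w_{*j}$. Given $P$ independent samples, the learner computes

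$$
\hat w=\arg\min_w\ \frac12|w|^2+\frac1{2\lambda}\sum_{i=1}^P\big[|w\cdot\psi^i-\bar y^i|-\varepsilon\big]_+^2 .\tag{1}
$$

For $\lambda=0$ we take the limit $\lambda\downarrow0$, which is the minimum-norm minimizer of the loss. We study the errors on a single training set:

$$
E_g=\sigma^2+\sum_j\rho_j(\hat w_j-w_{*j})^2,\qquad
E_{tr}=\frac1P\sum_i\big[|\hat w\cdot\psi^i-\bar y^i|-\varepsilon\big]_+^2 .
$$

We assume that, for some $K\ge1$,

$$
\sigma\ge 1/K,\qquad \sigma^2+|\theta|^2\le K^2,\qquad 1/K\le\varepsilon\le K.\tag{2}
$$

Throughout, $c$ and $C$ denote positive constants that depend only on $K$. In this section $N$, the spectrum and $\lambda\ge0$ are unrestricted.

### A. Replica Equations

For a standard normal $z$, define

$$
f(\tau)=\mathbb P(|z|>\tau),\qquad M_n(\tau)=\mathbb E[|z|-\tau]_+^n,\qquad g=M_2/f .
$$

A *state* is a triple $\tau>0$, $\kappa\ge0$, $\ell\in[0,1)$ such that

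$$
\sum_jp_j=(1-\ell)Pf(\tau),\qquad p_j=\frac{\rho_j}{\rho_j+\kappa}.\tag{3}
$$

To each state we attach

$$
\gamma=\frac{\sum_jp_j^2}{Pf},\qquad B=\sum_j\theta_j^2(1-p_j)^2,\qquad U^2=\frac{\sigma^2+B}{1-g\gamma}.
$$

Its tube size, ridge and predicted errors are

$$
\varepsilon=\tau U,\qquad \lambda=\kappa\ell Pf,\qquad \bar E_g=U^2,\qquad \bar E_{tr}=\ell^2M_2U^2.\tag{4}
$$

These are the equations of [1], with $\tilde\varepsilon=\tau$, $\tilde\lambda=\kappa Pf$ and $\tilde\alpha=\alpha f$. Each pair $(\varepsilon,\lambda)$ has exactly one state (Lemma 1).

The distance from criticality is measured by the *gap* $\Delta\ge0$:

$$
\Delta^2=f\ell+\sum_jp_j(1-p_j)^2\Big(\theta_j^2+\frac1P\Big).
$$

It vanishes exactly when $\kappa=\ell=0$, which is the ridgeless capacity. We also define

$$
r(\delta,\Delta)=\frac{\delta}{\sqrt{\Delta^2+\delta}},\qquad
\varsigma^2=\frac{U^2}{4M_1^2}\Big(M_4-M_2^2-\frac{2\gamma M_2^2}{f}\Big).\tag{5}
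$$

### B. Finite-Size Learning Curves

**Theorem 1.** *Assume (2), and let $\Delta$ and $\varsigma$ belong to the state at $(\varepsilon,\lambda)$.*

*(a) For all $P$, $N$, spectra, $\lambda\ge0$ and $0<\delta\le c$,*

$$
\mathbb P\Big(|E_g-\bar E_g(\varepsilon,\lambda)|>C\,r(\delta,\Delta)\Big)\le\frac{C}{P\delta^2}.
$$

*(b) Consider any sequence of problems with $P\to\infty$ and $\Delta\to0$. There is a function $Z_P$ of the training set, with $Z_P\Rightarrow\mathcal N(0,1)$, such that the shifted tube size $\varepsilon'=\varepsilon-\varsigma Z_P/\sqrt P$ satisfies*

$$
E_g=\bar E_g(\varepsilon',\lambda)+o_{\mathbb P}\Big(\big(P\Delta^2+\sqrt P\big)^{-1/2}\Big),
$$

$$
\sqrt{E_{tr}}=(1+o_{\mathbb P}(1))\sqrt{\bar E_{tr}(\varepsilon',\lambda)}+o_{\mathbb P}(P^{-1/2}).
$$

By (a), the error of the replica formula is always $O_{\mathbb P}(P^{-1/4})$. It is $O_{\mathbb P}(P^{-1/2})$ when the gap is bounded below. Part (b) applies wherever the gap closes, and it needs no assumption on the spectrum.

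## IV. The Critical Window

Now fix $\sigma$ and $\varepsilon$. Let $N\to\infty$ with $|\theta|$ and $\max_j\rho_j/\min_j\rho_j$ bounded. Let $\tau_c$ be the unique positive solution of $\sigma^2\tau^2=\varepsilon^2(1-g(\tau))$. In this section $f$, $g$ and $M_n$ are evaluated at $\tau_c$. Put

$$
\alpha_c=\frac1f,\qquad E_c=\frac{\sigma^2}{1-g},\qquad \mu=\frac{f}{|f'|},\qquad
\nu^2=\frac{fM_4}{M_2^2}-2-f .
$$

Appendix A shows that $\nu^2\ge1-f>0$.

### A. Equation of State

Let $\bar\rho^{-1}=N^{-1}\sum_j\rho_j^{-1}$ and $a_j=\bar\rho/\rho_j$. The reduced load, the field and the order parameter are

$$
t=\frac{\alpha}{\alpha_c}-1,\qquad h=\frac{\lambda}{N\bar\rho},\qquad k=\frac{\kappa}{\bar\rho}.
$$

In these variables the geometry of the representation enters through one positive number,

$$
A_N=\frac1N\sum_ja_j^2-1+\frac1g\Big(\frac{\mu}{\tau_c}+\frac1{E_c}\sum_j\theta_j^2a_j^2\Big).
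$$

**Proposition 1.** *Consider the state at $(\varepsilon',\lambda)$ as $t$, $h$ and $\varepsilon'-\varepsilon$ tend to zero. Then $\tau\to\tau_c$ and $k,\ell\to0$. With $\vartheta=|t|+|\varepsilon'-\varepsilon|+k^2+\ell$,*

$$
2\ell=t-\frac{2(1-g)}{g}\Big(\frac{\varepsilon'}{\varepsilon}-1\Big)+A_Nk^2+o(\vartheta),\qquad k\ell=h(1+o(1)),\tag{6}
$$

$$
\bar E_g=E_c\Big(1-\frac{2\mu}{\tau_c}k+O(\vartheta)\Big),\qquad \bar E_{tr}=(1+o(1))M_2E_c\ell^2.\tag{7}
$$

At $\varepsilon'=\varepsilon$, the leading terms of (6) give

$$
A_Nk^3+tk=2h .
$$

This is the equation of state of a mean-field ferromagnet, with the load as temperature and the ridge as field. Without a ridge, the error approaches the finite value $E_c$ from below capacity with a cusp of order $|t|^{1/2}$. At capacity, a ridge lowers the error by an amount of order $h^{1/3}$. Above capacity the ridgeless training error grows like $t^2$.

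The text of [1] describes a divergent peak and a first-order transition. For $\varepsilon>0$, its own equations thus give a finite peak and a continuous transition.

### B. Generalization and Double-Descent

**Theorem 2.** *Suppose that $A_N\to A$, $\sqrt N\,t\to x\in\mathbb R$ and $N^{3/4}h\to y\in[0,\infty)$. Let $Z$ be standard normal, and let $Y$ be the largest nonnegative root of*

$$
AY^3+(x+\nu Z)\,Y=2y.\tag{8}
$$

*Then, jointly in distribution,*

$$
N^{1/4}\Big(1-\frac{E_g}{E_c}\Big)\Rightarrow\frac{2\mu}{\tau_c}\,Y,\qquad
N E_{tr}\Rightarrow\frac{M_2E_c}{4}\,\big(x+\nu Z+AY^2\big)^2 .
$$

Without a ridge, $Y=\sqrt{[-x-\nu Z]_+/A}$, and $NE_{tr}$ converges to a multiple of $[x+\nu Z]_+^2$. Exactly at capacity, half of the training sets cannot be fitted, and their generalization error is $E_c+o_{\mathbb P}(N^{-1/4})$. The other half are fitted and generalize better by an amount of order $N^{-1/4}$. The replica value there is $E_c+o(N^{-1/4})$. Hence the uniform rate $P^{-1/4}$ in Theorem 1(a) cannot be improved.

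### C. Model Capacity

**Corollary 1.** *Draw samples one at a time, and let $P_*$ be the largest number that some $w$ fits within the tube. For every covariance of rank $N$ and every $w_*$,*

$$
\sqrt N\Big(\frac{P_*}{\alpha_cN}-1\Big)\Rightarrow\mathcal N(0,\nu^2).
$$

A capacity measured on one data set therefore has a relative error of order $\nu/\sqrt N$, and $\nu$ depends only on $\varepsilon/\sigma$. The proof also identifies the random coefficient in (8). Up to a constant, $x+\nu Z$ is the limit of $\sqrt N(\varepsilon^*-\varepsilon)$, where $\varepsilon^*$ is the smallest tube that fits the training set.

## V. Discussion

The replica curve of ε-SVR holds through its phase transition for every covariance. Near the transition, the main effect of a finite training set is to move the tube size by a Gaussian amount of order $P^{-1/2}$. The square-root cusp turns this shift into a one-sided deviation of order $P^{-1/4}$. The shift at capacity is independent of the geometry of the representation, while the response to it depends on the geometry through $A$.

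Our results assume Gaussian data and the squared ε-insensitive loss, with $\sigma$ and $\varepsilon$ bounded away from zero. The limit laws hold in distribution, and we do not prove convergence of moments. Theorem 1 covers ill-conditioned spectra, but the cubic (8) is derived only for a bounded condition number. The crossover to least squares as $\varepsilon\to0$ and the window for linear slack penalties remain open.

## Appendix A: The Replica Solution

### 1. Identities

Write $M_0=f$. For $n\ge1$ we have $M_n'=-nM_{n-1}$ and $M_{n+1}=nM_{n-1}-\tau M_n$. Also $M_1=|f'|-\tau f$. In particular $1-g=\tau M_1/f$. Since $f$ is log-concave, $\tau^2/(1-g)=\tau f/M_1$ increases from $0$ to $\infty$, so $\tau_c$ is unique.

Log-concavity also gives $f(\tau)f(\tau+a+a')\le f(\tau+a)f(\tau+a')$ for $a,a'>0$. Multiplying by $a$ and integrating over $a,a'$ gives $fM_3\le3M_1M_2$. Hence

$$
fM_4-3M_2^2=\tau(3M_1M_2-fM_3)\ge0 .
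$$

Since $\gamma\le1$, it follows that $\nu^2\ge1-f$ and $\varsigma^2\ge U^2M_2^2(1/f-1)/(4M_1^2)$.

To each state we attach

$$
b=\frac{\sqrt{M_2}}{M_1},\quad H=\frac f{M_1},\quad \omega=\frac{Ub}{H},\quad \zeta=\frac{\kappa H}{U},\quad \eta=\ell UM_1 .
$$

Then $\lambda=\zeta\eta P$ and $\bar E_{tr}=\eta^2b^2$.

### 2. Computing Variations

**Lemma 1.** *Each $\varepsilon>0$, $\lambda\ge0$ has exactly one state, which is continuous in $(\varepsilon,\lambda)$. For $\varepsilon\in[1/(2K),2K]$ we have $\tau,U\in[c,C]$ and $\Delta\le C$. Suppose that two states have the same $\lambda$, and tube sizes in this interval that differ by at most $\delta\le 2K$. Then*

$$
|\Delta^2-\Delta'^2|+|\eta-\eta'|\le C\delta,\qquad |U-U'|\le Cr(\delta,\Delta).
$$

*If $\lambda>0$, then also $\min\{1,|\log(\zeta/\zeta')|\}\le C\delta/(\Delta^2+\delta)$.*

*Proof.* Since $\gamma\le1$, we have $\sigma^2\tau^2\le\varepsilon^2\le K^2\tau f/M_1$. This gives the bounds on $\tau$ and $U=\varepsilon/\tau$. The bound on $\Delta$ follows from (2) and (3).

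For fixed $\lambda>0$, the states form a curve $Pf(\tau)=\sum_jp_j+\lambda/\kappa$, along which $\tau$ runs from $0$ to $\infty$. A dot will denote $d/d\log\kappa$. Then $\dot p_j=-p_j(1-p_j)$, and the derivative of $\ell Pf$ is $-\ell Pf$.

The weights $\ell$ and $p_j/(Pf)$ sum to one. Under them, the values $1$ and $1-p_j$ have mean $1-\gamma$ and second moment

$$
\Gamma=\ell+\frac{1}{Pf}\sum_jp_j(1-p_j)^2\ \ge\ (1-\gamma)^2 .
$$

Differentiation gives

$$
\dot\tau=\frac{(1-\gamma)f}{|f'|},\qquad \dot\gamma=2\Gamma-(2-\gamma)(1-\gamma),\qquad \dot g=g(1-\gamma)-2(1-g)\frac{\dot\tau}{\tau}.
$$

Inserting these in $\varepsilon^2=\tau^2(\sigma^2+B)/(1-g\gamma)$ yields

$$
(1-g\gamma)\frac{\dot\varepsilon}{\varepsilon}=\frac{(1-\gamma)^2f}{\tau|f'|}+g\big[\Gamma-(1-\gamma)^2\big]+\frac1{U^2}\sum_j\theta_j^2p_j(1-p_j)^2>0.\tag{A1}
$$

So $\varepsilon$ increases from $0$ to $\infty$, which proves existence and uniqueness.

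For $\lambda=0$, the curve consists of an arc with $\kappa=0$ (present if $P>N$), followed by an arc with $\ell=0$. Use $-\log(\ell Pf)$ as the parameter on the first arc. Then the same computation applies on both arcs.

When $(\varepsilon,\lambda)$ converges, $\tau$ and $\kappa$ stay bounded and every limit point solves (3) and (4). Uniqueness therefore gives continuity, and it suffices to prove the estimates for $\lambda>0$.

In the stated interval, (A1) gives $c\Delta^2\le\dot\varepsilon\le C\Delta^2$. We also have

$$
|\dot U|\le C(\Delta^2+1-\gamma)\le C\Delta,\qquad |\dot\zeta|\le C\zeta,\qquad |\dot\eta|\le C\eta\le C\Delta^2 .
$$

The derivative of each term of $\Delta^2$ is at most twice that term in absolute value. Thus $\Delta^2$ and $\eta$ are $C$-Lipschitz in $\varepsilon$.

Suppose first that $\Delta^2\ge C_1\delta$, with $C_1$ large. Then $\Delta$ changes by at most a factor two between the states. So $\log\kappa$ changes by at most $C\delta/\Delta^2$, and the remaining claims follow.

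Otherwise the bound on $\zeta$ is trivial. For $U$, use $1-\gamma\le2\Gamma-\dot\gamma$ to get

$$
\int(1-\gamma)\,d\log\kappa\le C\delta+(1-\gamma_{\rm end})\le C\sqrt\delta .
$$

Hence $|U-U'|\le C\sqrt\delta\le Cr(\delta,\Delta)$. ∎

## Appendix B: A Min-Max Problem with a Free Tube

### 1. Problem Setup

Put $v_j=\sqrt{\rho_j}(w_j-w_{*j})$ and $u=(\sigma,v)$. The residual vector is $Xu$, where $X$ is a $P\times(N+1)$ matrix of independent standard normals. The generalization error is $|u|^2$, and the penalty is $R(v)=\frac12\sum_j(v_j+\theta_j)^2/\rho_j$. For $s\in\mathbb R^P$ write $\|s\|=|s|/\sqrt P$.

All states from now on have tube size in $[1/(2K),2K]$. For such a state define

$$
\mathcal L(v,s)=\frac{s\cdot Xu}{P}-\frac\eta2\|s\|^2+\zeta R(v)
$$

on the sets $\mathcal V=\{|v|\le L\}$ and $\mathcal S=\{|s|_1\le P,\ \|s\|\le L\}$. Here $L=L(K)$ exceeds $K$, $2U$ and $2b$ for all these states.

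Let $F(v)=\max_{\mathcal S}\mathcal L$ and $F_*(s)=\min_{\mathcal V}\mathcal L$. By the minimax theorem, $m=\min F=\max F_*$. Put $q(v)=\sqrt{\zeta R(v)}$ and

$$
\bar q^2=\frac H{2U}\sum_jp_j(1-p_j)\Big(\theta_j^2+\frac{\omega^2}P\Big),\qquad \bar m=\varepsilon+\bar q^2+\frac{\eta b^2}2 .
$$

By Cauchy–Schwarz, $\bar q^2\le C\Delta$.

**Lemma 2.** *There is a random $\Xi\ge0$ with $\mathbb E\,\Xi\le C/P$ such that, for all $v\in\mathcal V$ and $s\in\mathcal S$,*

$$
(|u|-U)^2+(q(v)-\bar q)^2\le C\big(F(v)-m+\Xi\big),\qquad (\|s\|-b)^2\le C\big(m-F_*(s)+\Xi\big).\tag{B1}
$$

*Moreover, $|\mathbb Em-\bar m|\le C/P$ and $\operatorname{Var}m\le C/P$. Along any sequence with $P\to\infty$,*

$$
Z_P:=\sqrt P\,(m-\bar m)/\varsigma\Rightarrow\mathcal N(0,1).
$$

The next three subsections prove this lemma.

### 2. Gaussian Comparison

Let $G\in\mathbb R$, $z\in\mathbb R^P$ and $\xi=(\xi_0,\xi')\in\mathbb R^{N+1}$ be standard Gaussian, independent of each other and of $X$. Define

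$$
\mathcal L^\circ(v,s)=|u|\frac{z\cdot s}P+\|s\|\frac{\xi\cdot u}{\sqrt P}-\frac\eta2\|s\|^2+\zeta R(v).
$$

Gordon's inequality [13,15] states that, for continuous deterministic $\Psi$ on a product of compact sets,

$$
\min_v\max_s\Big[\mathcal L+\frac{G|u|\|s\|}{\sqrt P}+\Psi\Big]\ \succeq\ \min_v\max_s\,[\mathcal L^\circ+\Psi],
$$

where $\succeq$ denotes stochastic domination. No convexity is needed. Changing signs and exchanging the two variables gives the reverse relation for $\max_s\min_v$.

For a small constant $c_0=c_0(K)$, put

$$
\varphi(v)=c_0\big[(|u|-U)^2+(q(v)-\bar q)^2\big],\qquad \chi(s)=c_0(\|s\|-b)^2,
$$

$$
\Xi_1=\max_{\mathcal V}[\varphi-F+m]\ge0,\qquad \Xi_2=\max_{\mathcal S}[\chi-m+F_*]\ge0 .
$$

Then (B1) holds with $\Xi=\Xi_1+\Xi_2$, and we must bound its mean. On $\mathcal V\times\mathcal S$,

$$
\frac{|G|\,\big||u|\|s\|-Ub\big|}{\sqrt P}\le\varphi+\chi+\frac{CG^2}P .
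$$

Applying the two comparisons with $\Psi=\mp2(\varphi+\chi)$ therefore gives

$$
m-\Xi_1+\frac{UbG}{\sqrt P}+\frac{CG^2}P\ \succeq\ W_-:=\min_v\max_s[\mathcal L^\circ-2\varphi-2\chi],\tag{B2}
$$

$$
m+\Xi_2+\frac{UbG}{\sqrt P}-\frac{CG^2}P\ \preceq\ W_+:=\max_s\min_v[\mathcal L^\circ+2\varphi+2\chi].\tag{B3}
$$

### 3. An Approximate Saddle Point

Let $T_i=\operatorname{sign}(z_i)[|z_i|-\tau]_+$ and $\hat M_n=P^{-1}\sum_i|T_i|^n$. Define

$$
s^0=T/\hat M_1,\qquad v_j^0=-(1-p_j)\theta_j-p_j\omega\xi_j/\sqrt P,
$$

and put

$$
\hat U=|u^0|,\qquad \hat b=\|s^0\|,\qquad \hat H=z\cdot s^0/P=\tau+\hat b\sqrt{\hat M_2},\qquad \hat\beta=-\xi\cdot u^0/\sqrt P .
$$

Equations (3) and (4) give $H=\tau+b\sqrt{M_2}$ and

$$
\mathbb E\hat U^2=U^2,\qquad \mathbb E\,q(v^0)^2=\bar q^2,\qquad \beta:=\mathbb E\hat\beta=U\sqrt{M_2}-\eta b,
$$

$$
Hv^0/U+b\,\xi'/\sqrt P+\zeta\nabla R(v^0)=0.\tag{B4}
$$

Collect the deviations in

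$$
D=|\hat M_1-M_1|+|\hat M_2-M_2|+|\hat U-U|+|q(v^0)-\bar q|+|\hat\beta-\beta| .
$$

Both $\hat U$ and $q(v^0)$ are $C/\sqrt P$-Lipschitz in $\xi$. The other three terms are centered sums of independent variables, and $\sum_jp_j\le P$. Hence $\mathbb ED^n\le C_nP^{-n/2}$ for every $n$.

For a small constant $c_1$, the event $\Omega=\{D\le c_1,\ \sum_jp_j\xi_j^2\le2P\}$ thus has probability at least $1-CP^{-4}$. On $\Omega$ we have $(v^0,s^0)\in\mathcal V\times\mathcal S$, and $\hat b,\hat H$ are within $CD$ of $b,H$. We work on $\Omega$ and write $W=\mathcal L^\circ(v^0,s^0)$.

*Lower bound on $W_-$.* Let $|v|_p^2=\sum_jv_j^2/p_j$. On $\mathcal V$, the Hessian of $\mathcal L^\circ(\cdot,s^0)$ is at least

$$
\operatorname{diag}\big(\hat H\sigma^2/|u|^3+\zeta/\rho_j\big)\ge c\operatorname{diag}(1/p_j).
$$

By (B4), its gradient at $v^0$ is $(\hat H/\hat U-H/U)v^0+(\hat b-b)\xi'/\sqrt P$. The norm dual to $|\cdot|_p$ of this vector is at most $CD$. Therefore

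$$
\mathcal L^\circ(v,s^0)\ge W-CD^2+c|v-v^0|_p^2 .
$$

Both $|u|$ and $q$ are $C$-Lipschitz for $|\cdot|_p$, so $\varphi(v)\le Cc_0(|v-v^0|_p^2+D^2)$. Taking $s=s^0$ and $c_0$ small gives $W_-\ge W-CD^2$.

*Upper bound on $W_+$.* For $s\in\mathcal S$ put

$$
I(s)=\tau\Big(1-\frac{|s|_1}P\Big)+\Big(\|T\|\|s\|-\frac{T\cdot s}P\Big),
$$

where both brackets are nonnegative. Since $|z_i-T_i|\le\tau$,

$$
z\cdot s/P\le\tau+\|T\|\|s\|-I(s),
$$

with equality and $I=0$ at $s^0$.

The vector $\tilde s=(\|s\|/\hat b)s^0$ has $|\tilde s|_1/P=\|s\|/\hat b$. It also satisfies $\|s-\tilde s\|^2\le2\|s\|I(s)/\|T\|$. Thus

$$
\big|\|s\|/\hat b-1\big|\le\|s-\tilde s\|+1-|s|_1/P\le C\sqrt{I(s)} .
$$

By concavity of $-\eta\|s\|^2/2$ as a function of $\|s\|$,

$$
\mathcal L^\circ(v^0,s)\le W+\big(\hat U\sqrt{\hat M_2}-\hat\beta-\eta\hat b\big)(\|s\|-\hat b)-c(\|s\|-\hat b)^2 .
$$

The first bracket is $O(D)$ by the formula for $\beta$. Taking $v=v^0$ and $c_0$ small gives $W_+\le W+CD^2$.

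*Expansion of $W$.* We have

$$
W=\hat U\tau+\hat b\big(\hat U\sqrt{\hat M_2}-\hat\beta\big)-\eta\hat b^2/2+q(v^0)^2 .
$$

Replacing $\hat b$ by $b$ costs $O(D^2)$, because the derivative in $\hat b$ is $O(D)$. Now linearize in $\hat U^2$ and $\hat M_2$, and insert $v^0$. The result is $W=\bar m+\Lambda+O(D^2)$, where

$$
\Lambda=\frac{Ub(\hat M_2-M_2)}{2\sqrt{M_2}}+\frac b{\sqrt P}\Big(\sigma\xi_0-\sum_j(1-p_j)\theta_j\xi_j\Big)-\frac{b\omega}{2P}\sum_jp_j(\xi_j^2-1).
$$

This variable is centered. Using $\sigma^2+B=U^2(1-g\gamma)$ and $\omega^2\sum_jp_j^2/P=U^2g\gamma$,

$$
P\operatorname{Var}\Lambda=U^2b^2\Big[\frac{M_4-M_2^2}{4M_2}+(1-g\gamma)+\frac{g\gamma}2\Big]=\varsigma^2+U^2b^2 .
$$

### 4. Combining All Terms

Outside $\Omega$ we use crude bounds. Taking $s=0$ gives $W_-\ge-C$, provided $c_0\le1/4$. Taking $v=-\theta$ bounds $W_+$ above by a variable with second moment at most $C$. Hence

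$$
\mathbb EW_-\ge\bar m-C/P,\qquad \mathbb EW_+\le\bar m+C/P .
$$

Expectations in (B2) and (B3) now give $\mathbb E\,\Xi\le C/P$ and $|\mathbb Em-\bar m|\le C/P$. Since $m$ is $C/\sqrt P$-Lipschitz in $X$, the Gaussian Poincaré inequality gives $\operatorname{Var}m\le C/P$.

For the limit law, pass to a subsequence along which $\tau$, $U$ and $\gamma$ converge. The first term of $\sqrt P\Lambda$ is asymptotically normal by Lyapunov's theorem. The rest is independent of it and is a Gaussian polynomial whose quadratic coefficients are at most $C/\sqrt P$. Its characteristic function therefore has a Gaussian limit.

By (B2), (B3) and the bounds on $W_\pm$,

$$
\sqrt P(m-\bar m)+UbG\Rightarrow\mathcal N(0,\varsigma^2+U^2b^2).
$$

Since $G$ is independent of $m$, we may divide characteristic functions. As $\varsigma\ge c$, this proves Lemma 2. ∎

### 5. Nearby States Share Their Fluctuation

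**Lemma 3.** *Take two states for the same data distribution and the same $P$. If $P\to\infty$ and $\eta+\eta'+|\bar m-\bar m'|\to0$, then $\sqrt P\,[(m-\bar m)-(m'-\bar m')]\to0$ in $L^2$.*

*Proof.* Assume $\zeta'\le\zeta$, and put $d=|m-m'|+L^2(\eta+\eta')$. By Lemma 2, $\mathbb Ed\to0$. Take any saddle points $(\hat v,\hat s)$ and $(\hat v',\hat s')$ of the two problems. Since $R\ge0$,

$$
F'(\hat v)\le m'+d,\qquad F_*(\hat s')\ge m-d .
$$

By convexity of $F'$ and (B1), the vectors $\hat u$, $\hat u'$ and their midpoint all have norm within $C\sqrt{d+\Xi'}$ of $U'$. The parallelogram law gives $|\hat u-\hat u'|^2\le C\sqrt{d+\Xi'}$. In the same way, $\|\hat s-\hat s'\|^2\le C\sqrt{d+\Xi}$.

At almost every $X$, the gradient of $m$ lies in the convex hull of the matrices $\hat s\hat u^{\top}/P$. Indeed, let $s_\epsilon$ be dual optimal at $X+\epsilon X_1$. Then

$$
m(X+\epsilon X_1)-m(X)\le\epsilon\,s_\epsilon\cdot X_1\hat u/P,
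$$

and the limit points of $s_\epsilon$ as $\epsilon\downarrow0$ are dual optimal at $X$. The same holds for $m'$. The Poincaré inequality then gives

$$
\operatorname{Var}(m-m')\le\frac CP\,\mathbb E\sqrt{d+\Xi+\Xi'}=o(1/P).
$$

Lemma 2 controls the means. ∎

## Appendix C: Proof of Theorem 1

It suffices to treat $\lambda>0$. Part (a) passes to $\lambda=0$ by continuity of the estimator and of the state. In part (b), a zero ridge can be replaced by a positive sequence so small that the errors and the replica curves change by $o_{\mathbb P}(1/P)$. By Lemma 3, this changes $Z_P$ by $o_{\mathbb P}(1)$.

### 1. Recovering ε-SVR

Let $J(e)$ be the optimal value of (1) at tube size $e$. It is convex, and for $e>0$ it is differentiable with

$$
J'(e)=-\lambda^{-1}\sum_i\big[|(X\hat u)_i|-e\big]_+ .
$$

Let $F^\infty$ and $F_*^\infty$ be defined like $F$ and $F_*$, but without the constraints that involve $L$. Introduce a multiplier $e$ for $|s|_1\le P$ and use $\lambda=\zeta\eta P$. This gives

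$$
F^\infty(v)=\min_{e\ge0}\Big\{e+\zeta\Big(R(v)+\frac1{2\lambda}\sum_i\big[|(Xu)_i|-e\big]_+^2\Big)\Big\}.\tag{C1}
$$

When $\Xi\le c$, (B1) shows that the constraints involving $L$ are inactive at the saddle point. Then $m=\min_{e\ge0}[e+\zeta J(e)]$. We call the minimizer $e$ the *sample tube* of the state.

The sample tube equals $m-q(\hat v)^2-\eta\|\hat s\|^2/2$, and $J'(e)=-1/\zeta$ if $e>0$. For a state with tube size $\varepsilon_0$, (B1) gives

$$
|e-\varepsilon_0-(m-\bar m)|\le C\big((\bar q+\eta)\sqrt\Xi+\Xi\big).\tag{C2}
$$

The bounds (B1) also hold for $F^\infty$ and $F_*^\infty$, without the constraints involving $L$, whenever their right sides are below a small constant. To see this, join the given point to the saddle point by a segment. By convexity and (B1), the segment cannot reach the boundary $|v|=L$ or $\|s\|=L$.

### 2. Bracketing

Take two states, labelled $-$ and $+$, with ridge $\lambda$ and tube sizes at most $\delta\le c$ apart. Suppose that $\Xi_\pm\le c$, and that their sample tubes satisfy $\varepsilon-\delta\le e_-\le\varepsilon\le e_+$. Let $v_\varepsilon$ solve (1).

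Convexity gives $J(\varepsilon)-J(e_-)\le-(\varepsilon-e_-)/\zeta_+$. By (C1) and Lemma 1,

$$
F_-^\infty(v_\varepsilon)-m_-\le\varepsilon-e_-+\zeta_-\big(J(\varepsilon)-J(e_-)\big)\le(\varepsilon-e_-)\Big(1-\frac{\zeta_-}{\zeta_+}\Big)\le Cr(\delta,\Delta_-)^2 .
$$

Therefore (B1) yields

$$
\big|\sqrt{E_g}-U_-\big|\le C\big(r(\delta,\Delta_-)+\sqrt{\Xi_-}\big).\tag{C3}
$$

### 3. Part (a)

Use the states at $\varepsilon\pm\delta$. By Lemma 2, with probability at least $1-C/(P\delta^2)$ we have $\Xi_\pm\le c\delta^2$ and $|m_\pm-\bar m_\pm|\le\delta/2$. By (C2), each sample tube is then within $\delta$ of its nominal value. Apply (C3) with $2\delta$. Lemma 1 lets us replace $U_-$ and $\Delta_-$ by $U$ and $\Delta$, and $\delta\le Cr(\delta,\Delta)$. ∎

### 4. Part (b)

Let $Z_P$ be the variable of Lemma 2 for the state at $(\varepsilon,\lambda)$. Fix $x_0\ge4$ and $\delta\in(0,1)$. Consider the finitely many states at

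$$
\varepsilon_i=\varepsilon+i\delta/\sqrt P,\qquad |i\delta|\le x_0 .
$$

By Lemma 1, $\Delta_i\to0$. Hence $\bar q_i,\eta_i\to0$ and $\bar m_i-\varepsilon\to0$. Lemma 3 and (C2) give, simultaneously in $i$,

$$
e_i=\varepsilon+\big(i\delta+\varsigma Z_P+o_{\mathbb P}(1)\big)/\sqrt P .
$$

On the event $|\varsigma Z_P|\le x_0-3$, choose $i$ with $i\delta+\varsigma Z_P\in[-2\delta,-\delta)$, and put $j=i+3$. Then $\varepsilon_i\le\varepsilon'\le\varepsilon_j$. Outside an event of vanishing probability, we also have $\varepsilon-3\delta/\sqrt P\le e_i\le\varepsilon\le e_j$.

Write $r_P=r(P^{-1/2},\Delta)=(P\Delta^2+\sqrt P)^{-1/2}$. Since $|\Delta_i^2-\Delta^2|\le Cx_0/\sqrt P$, (C3) and Lemma 1 give

$$
|E_g-\bar E_g(\varepsilon',\lambda)|\le Cr\big(3\delta/\sqrt P,\Delta_i\big)+C\sqrt{\Xi_i}\le C\sqrt{\delta x_0}\,r_P+O_{\mathbb P}(P^{-1/2}).
$$

Also $P^{-1/2}=o(r_P)$, because $\Delta\to0$. Letting $P\to\infty$, then $\delta\to0$, then $x_0\to\infty$ proves the first formula.

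For the training error, put $\hat\eta=-\lambda J'(\varepsilon)/P$ and $\hat\zeta=\lambda/(P\hat\eta)$. Convexity of $J$ gives $\eta_j\le\hat\eta\le\eta_i$, so $\hat\zeta\le\zeta_j$. Let $\hat s$ be the residual vector of $v_\varepsilon$, soft-thresholded at $\varepsilon$ and divided by $\hat\eta$. Then $\sqrt{E_{tr}}=\hat\eta\|\hat s\|$.

The pair $(v_\varepsilon,\hat s)$ is the unrestricted saddle point for the parameters $(\hat\zeta,\hat\eta)$. Its value is $\varepsilon+\hat\zeta J(\varepsilon)\ge\varepsilon$. Raising $\zeta$ and lowering $\eta$ increases $\mathcal L$, so

$$
F_{*,j}^\infty(\hat s)\ge\varepsilon=m_j-o_{\mathbb P}(1).
$$

By (B1), $\|\hat s\|=b_j+o_{\mathbb P}(1)$. Lemma 1 gives $|\hat\eta-\eta(\varepsilon')|\le C\delta/\sqrt P$ and $b_j=b(\varepsilon')+o(1)$. Since $\sqrt{\bar E_{tr}}=\eta b$, the same order of limits proves the second formula. ∎

## Appendix D: Expansion at Capacity

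Here $f$, $g$ and $M_n$ without an argument are evaluated at $\tau_c$. Constants may also depend on the bound on the condition number.

### 1. Proof of Proposition 1

We have $1-p_j=ka_j/(1+ka_j)$, with $a_j$ bounded above and below. Put

$$
k_n=\frac1N\sum_j(1-p_j)^n,\qquad V=\frac{k_2-k_1^2}{(1-k_1)^2}\ge0,\qquad Q(\tau)=1-\frac{\sigma^2\tau^2}{\varepsilon^2}-\alpha_cM_2(\tau).
$$

At tube size $\varepsilon'$, equations (3) and (4) read

$$
(1-\ell)\alpha f(\tau)=1-k_1,\qquad h=k\ell\,\alpha f(\tau),\tag{D1}
$$

$$
Q(\tau)=M_2(\tau)\big[\alpha(1-\ell)^2(1+V)-\alpha_c\big]+\frac{B\tau^2}{\varepsilon'^2}+\sigma^2\tau^2\Big(\frac1{\varepsilon'^2}-\frac1{\varepsilon^2}\Big).\tag{D2}
$$

By Appendix A.1, $Q$ is strictly concave, with $Q(\tau_c)=Q'(\tau_c)=0$ and $Q''(\tau_c)=-2/(\mu\tau_c)$.

We first show that the state converges. By Lemma 1, $\tau$ stays in a compact subset of $(0,\infty)$. Then (D1) shows that $k$ is bounded and $k\ell\to0$. Take any convergent subsequence of $(\tau,k,\ell)$.

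- If $\ell\to0$, the right side of (D2) is at least $-o(1)$. Thus $\tau\to\tau_c$, and (D1) gives $k\to0$.
- If $\ell\to\ell_0>0$, then $k\to0$. By (D1), the limit of $\tau$ is below $\tau_c$. At this limit $1=\sigma^2\tau^2/\varepsilon^2+g(\tau)(1-\ell_0)$. This is impossible, because $\sigma^2\tau^2/\varepsilon^2<1-g(\tau)$ for $\tau<\tau_c$.

So $(\tau,k,\ell)\to(\tau_c,0,0)$. Now (D1) gives $k\ell=h(1+o(1))$ and $\tau-\tau_c=\mu k+O(\vartheta)$. Together with $\bar E_g=\varepsilon'^2/\tau^2$, this proves (7).

The left side of (D2) is $-\mu k^2/\tau_c+o(\vartheta)$. Its right side is

$$
g\Big[t-2\ell+\Big(\frac1N\sum_ja_j^2-1\Big)k^2\Big]+\frac{k^2}{E_c}\sum_j\theta_j^2a_j^2-2(1-g)\Big(\frac{\varepsilon'}\varepsilon-1\Big)+o(\vartheta).
$$

Equating the two sides gives (6). ∎

### 2. Proof of Theorem 2

By Proposition 1, the state at $(\varepsilon,\lambda)$ has $\Delta^2\le C(\ell+k^2)\to0$ and $\gamma\to1$. So Theorem 1(b) applies. Using (5), $1-g=\tau_cM_1/f$ and $P/N\to1/f$, we find

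$$
\frac{2(1-g)}{g}\cdot\frac{\varsigma}{\varepsilon}\sqrt{\frac NP}\to\nu.\tag{D3}
$$

At the random tube size $\varepsilon'$, equation (6) therefore becomes

$$
2\ell=\frac{x+\nu Z_P}{\sqrt N}+Ak^2+o_{\mathbb P}\big(N^{-1/2}+k^2+\ell\big),\qquad k\ell=\big(y+o_{\mathbb P}(1)\big)N^{-3/4}.
$$

These relations force $k=O_{\mathbb P}(N^{-1/4})$ and $\ell=O_{\mathbb P}(N^{-1/2})$. Every joint limit $(Z,Y,Y')$ of $(Z_P,N^{1/4}k,\sqrt N\ell)$ then satisfies

$$
2Y'=x+\nu Z+AY^2,\qquad YY'=y,\qquad Y,Y'\ge0 .
$$

This system has exactly one solution, and its $Y$ is the largest nonnegative root of (8). Inserting it in (7) and applying Theorem 1(b) proves both limits. ∎

### 3. Proof of Corollary 1

The event $P_*\ge P$ is the event $\varepsilon^*\le\varepsilon$, where $\varepsilon^*=\min_v|Xu|_\infty$. This variable does not involve the spectrum or $\theta$. We may therefore take isotropic features and $\theta=0$.

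Let $\sqrt N\,t\to x$. Consider the state with $\kappa=\ell=0$ at load $\alpha$, and call its tube size $\varepsilon_\alpha$. Then $\varepsilon_\alpha\to\varepsilon$, $\zeta=\eta=0$ and $\bar m=\varepsilon_\alpha$. By (B1), the constraints involving $L$ are inactive with probability tending to one, and in that case $m=\varepsilon^*$.

Equation (6) with $k=\ell=0$ relates $\varepsilon_\alpha$ to $t$. Combining it with Lemma 2 and (D3) gives

$$
\frac{2(1-g)}{g}\sqrt N\Big(\frac{\varepsilon^*}\varepsilon-1\Big)=x+\nu Z_P+o_{\mathbb P}(1).
$$

Hence $\mathbb P(P_*\ge P)\to\mathbb P(x+\nu Z\le0)$ for every $x$, which is the claim.

The same identity holds for the data of Theorem 2. By Lemma 3, its $Z_P$ agrees with the one in that theorem up to $o_{\mathbb P}(1)$. ∎
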